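\documentclass[aps,reprint,prx,amsfonts,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Vanishing optimality gap in linear time and the onset of quantum speedup for cubic-lattice spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A classical algorithm that reaches a given optimality gap in linear time excludes quantum speedup at that gap. On cubic-lattice tile-planting models, Gangat found numerically that a linear-time heuristic reaches about $3\%$, a gap at which simulated annealing appears to be superlinear. Known approximation schemes reach any constant gap in linear time, but become superlinear once the gap shrinks with the number of spins $N$. Here we show that strictly linear time suffices for a vanishing gap on every cubic-lattice instance, namely $O((\log N)^{-1/3})$ for discrete couplings. We prove that heat-bath simulated annealing is superlinear at this gap under every cooling schedule: on explicit instances with local fields it needs $\exp(\varepsilon^{-3+o(1)})$ sweeps to reach a gap $\varepsilon$. We also locate the onset of polynomial quantum speedup at $\varepsilon=(\log N)^{-1/2+o(1)}$. No such speedup exists above this scale. Just below it, under the strong exponential time hypothesis, there are instances that a quantum computer solves in linear time and that require nearly quadratic classical time.
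\end{abstract}
\maketitle

\section{Introduction}

Spin glasses are a standard testing ground for quantum optimization \cite{abbas}. Exact groundstates on the cubic lattice are NP-hard to compute \cite{barahona}, but low-energy states are often all that is needed, and their cost depends on the accuracy demanded.

We consider
\begin{equation}
H=\sum_{\langle i,j\rangle}J_{ij}\sigma_i\sigma_j+\sum_i h_i\sigma_i,\qquad \sigma_i\in\{\pm1\},
\label{eq:H}
\end{equation}
on the periodic cubic lattice with $N=L^3$ sites. Couplings and fields may vanish, so open boundaries and zero-field models are included.

\subsection{The optimality-gap range for quantum speedup}

A configuration of energy $E$ has optimality gap
\begin{equation}
\varepsilon=(E-E_{gs})/|E_{gs}|,
\end{equation}
where $E_{gs}$ is the groundstate energy. A quantum speedup is an advantage in how the time to reach a given gap scales with $N$ \cite{ronnow}. Such an advantage was reported for quantum annealing at gaps near $1\%$ \cite{bauza} and later contested \cite{pawlowski}.

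Gangat \cite{gangat} observed that writing the output already takes time $N$. The gap $\varepsilon_{\rm lin}$ of any linear-time classical algorithm therefore bounds the range in which a speedup can occur. His tensor-network heuristic gives $\varepsilon_{\rm lin}\approx3\%$ on the $F_6$ tile-planting class \cite{hamze}, and up to about $7.5\%$ on related classes. His fits for simulated annealing (SA) and parallel tempering are superlinear at gaps of $3\%$ to $5\%$. He asks for fixed-scaling algorithms with gaps as small as possible.

The strongest rigorous benchmark that we know of is the approximation scheme of Bansal, Bravyi, and Terhal \cite{bbt}, which builds on Refs.~\cite{lt,baker}. It is stated for planar graphs, but its block argument carries over directly to Eq.~(\ref{eq:H}).

\begin{proposition}[after Ref.~\cite{bbt}]
\label{prop:known}
Every instance can be solved to gap $\varepsilon$ in time $N\,2^{O(\varepsilon^{-2})}$.
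\end{proposition}

This leaves three questions. Can $\varepsilon_{\rm lin}$ tend to zero while the time stays $O(N)$? Can the separation from SA be proved? And where does the exclusion of quantum speedup have to stop? On the last question, advantages in approximate optimization have been studied in Refs.~\cite{pirnay,szegedy,jordan,kramer}, but for problems that are not native to a lattice. We address all three.

\subsection{A tabulated subsystem algorithm}

Cutting the lattice into cubes of side $\ell$ and optimizing each cube gives a gap of order $1/\ell$. The cost per cube grows exponentially with $\ell$, so a fixed linear scaling seems to require a fixed $\ell$.

However, if $\ell^3$ is a small multiple of $\log N$, there are far fewer \emph{possible} cubes than there are cubes in the lattice. We can solve all of them once, in sublinear time, and then look up each subsystem. This is the ``Four Russians'' technique \cite{russians}. A related tabulation of local neighborhoods has been used for approximate counting \cite{anand}.

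\subsection{Outline}

Section~\ref{sec:results} states the three theorems and their consequences. Section~\ref{sec:summary} discusses their scope. The proofs are in Appendices~\ref{app:table}--\ref{app:quantum}. All results are analytical.

\section{Results}
\label{sec:results}

Classical time is counted on a random-access machine with $\Theta(\log N)$-bit words, with each coupling and field stored in $O(1)$ words. Quantum time counts gates together with classical steps.

\begin{theorem}
\label{thm:linear}
There is a deterministic algorithm that runs in time $O(N)$ on every instance of Eq.~(\ref{eq:H}) and reaches the gap
\begin{equation}
\varepsilon_{\rm lin}=O\big((\log N)^{-1/3}\big)
\label{eq:lin}
\end{equation}
if the couplings and fields take a bounded number of distinct values. For arbitrary couplings and fields it reaches $O((\log\log N/\log N)^{1/3})$.
\end{theorem}

Equation~(\ref{eq:lin}) covers every $\pm J$ instance, and hence every tile-planting instance of Ref.~\cite{gangat}. At the same gap, Proposition~\ref{prop:known} gives only the superlinear time $N\exp[O((\log N)^{2/3})]$.

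We next compare with SA. A run starts from uniformly random spins. Each sweep applies one heat-bath update to every spin, in an order that is arbitrary but the same in each sweep. A \emph{cooling schedule} is any sequence of inverse temperatures $0\le\beta_1\le\beta_2\le\cdots\le\infty$, one per sweep. It may be tuned to the instance and may contain sudden quenches.

\begin{theorem}
\label{thm:sa}
There is a constant $c>0$ such that, for all sufficiently small $\varepsilon$ and all $L\ge1/\varepsilon$, there is an instance with the following properties. Its couplings and fields lie in $[-1,1]$ and take a bounded number of distinct values. For every update order, every cooling schedule, and every
\begin{equation}
t\le T(\varepsilon)=\exp\!\left(\frac{c\,\varepsilon^{-3}}{\log^6(1/\varepsilon)}\right),
\end{equation}
the configuration after sweep $t$ has gap at most $\varepsilon$ with probability at most $\exp(-\varepsilon^3N)$.
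\end{theorem}

For $\varepsilon$ an inverse power of $\log N$, the probability bound survives a union bound over $T(\varepsilon)$ sweeps. Restarting, or keeping the best configuration seen, therefore does not help. At the gap of Eq.~(\ref{eq:lin}), SA needs time
\begin{equation}
N^{1+\Omega(1/(\log\log N)^6)},
\end{equation}
which exceeds $N$ times any power of $\log N$. For $\varepsilon=(\log N)^{-\gamma}$ with $1/3<\gamma<1/2$, SA needs superpolynomial time, while subsystem optimization needs only $N^{1+o(1)}$.

The mechanism is an entropic trap. Subsystem optimization pays exponentially in the area of a cube of side about $1/\varepsilon$, whereas SA can be made to pay exponentially in its volume. Entropic barriers are a known cause of slow annealing \cite{bellitti}, and lower bounds for general schedules are known for matchings and independent sets \cite{sasaki,chen}. Those constructions do not give the dependence on $\varepsilon$ for a lattice, where every constant gap is easy.

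Finally we turn to quantum speedup. If $\varepsilon\sqrt{\log N}\to\infty$, Proposition~\ref{prop:known} gives time $N^{1+o(1)}$, so no speedup by a power of $N$ is possible. We show that this exclusion is essentially the best one can obtain. We use two standard hardness assumptions, both for randomized classical algorithms.

The \emph{strong exponential time hypothesis} (SETH) \cite{ip} says that for every $\delta>0$ there is a $k$ such that $k$-SAT on $n$ variables cannot be solved in time $2^{(1-\delta)n}$. The \emph{elliptic-curve assumption} says that discrete logarithms on elliptic curves over $n$-bit prime fields cannot be computed in time $2^{o(n)}$. Below, algorithms must succeed with probability at least $2/3$ on each instance.

\begin{theorem}
\label{thm:quantum}
There are a constant $b$ and two families of zero-field instances, with couplings in $\{0,\pm1\}$, whose exact groundstates a quantum computer finds in time $O(N)$, such that the following hold.

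(a) Under SETH, for every $\delta>0$, no classical algorithm with time $O(N^{2-\delta})$ reaches the gap
\begin{equation}
(\log N)^{-1/2}(\log\log N)^{-b}
\end{equation}
on the first family.

(b) Under the elliptic-curve assumption, no classical algorithm with time polynomial in $N$ reaches the gap $(\log N)^{-1}(\log\log N)^{-b}$ on the second family.
\end{theorem}

The proof follows Szegedy's idea of transporting a quantum algorithm through a probabilistically checkable proof (PCP) \cite{szegedy}. It combines this with short PCPs, which Marx used to limit geometric approximation schemes \cite{marx}. The new conclusion is that the resulting speedup meets the classical exclusion, with the same exponent $1/2$. Table~\ref{tab:map} collects the regimes.

\begin{table}[t]
\caption{Worst-case cost of reaching $\varepsilon=(\log N)^{-\gamma}$ on the cubic lattice. The last two rows are conditional.}
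\label{tab:map}
\begin{ruledtabular}
\begin{tabular}{ll}
$\gamma<1/3$ & classical time $O(N)$\\
$1/3<\gamma<1/2$ & classical time $N^{1+o(1)}$; SA superpolynomial\\
$\gamma>1/2$ & a nearly quadratic quantum speedup exists\\
$\gamma>1$ & a superpolynomial quantum speedup exists
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Summary and Outlook}
\label{sec:summary}

The linear-time bound on the search range for quantum speedup can be made to vanish with system size, on every cubic-lattice instance. At that gap SA is provably superlinear in the worst case. Under SETH, the range in which polynomial quantum speedups occur ends at $\varepsilon=(\log N)^{-1/2+o(1)}$, so no classical heuristic with a worst-case guarantee can narrow it substantially further.

These statements are asymptotic. We do not claim that tabulation beats the heuristic of Ref.~\cite{gangat} at the sizes simulated there. The hard instances in Theorems~\ref{thm:sa} and \ref{thm:quantum} are constructed for the purpose and are not tile-planted. Theorem~\ref{thm:sa} uses local fields and heat-bath updates, and does not cover reheating or parallel tempering. Theorem~\ref{thm:quantum} uses fault-tolerant circuits, not quantum annealing.

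Two exponents remain to be determined. Under SETH, the best gap guaranteed in strictly linear time lies between $(\log N)^{-1/2-o(1)}$ and about $(\log N)^{-1/3}$. Under the elliptic-curve assumption, superpolynomial speedups begin at some $\gamma$ between $1/2$ and $1$.

\appendix

\section{Tabulation details}
\label{app:table}

We prove Proposition~\ref{prop:known} and Theorem~\ref{thm:linear}. Let $W=\sum|J_{ij}|$ and $L\ge3$.

\emph{Energy scale.} By Vizing's theorem the bonds split into seven matchings, one of which has weight at least $W/7$. Satisfy its bonds, and then flip each matched pair and each unmatched spin independently at random. All other terms average to zero, so $W\le7|E_{gs}|$. Aligning every spin against its field gives $E_{gs}\le W-\sum|h_i|$. Hence
\begin{equation}
W\le7|E_{gs}|,\qquad W+\sum_i|h_i|\le15|E_{gs}|.
\label{eq:scale}
\end{equation}

\emph{Cutting.} Fix $\ell\le L$. Along each axis, delete the lightest of the $L$ planes of bonds. Number the other planes starting from it, and delete the lightest residue class modulo $\ell$. This takes time $O(N)$ and deletes weight at most $W/L+W/\ell\le2W/\ell$.

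At most $(L/\ell+2)^3$ blocks remain. We pad each with zeros to a cube of side $\ell$. Concatenating their groundstates gives energy at most $E_{gs}+4W/\ell$, and hence gap at most $28/\ell$. Solving each cube by a site-by-site transfer matrix takes time $2^{O(\ell^2)}$, which proves Proposition~\ref{prop:known}.

\emph{Discrete couplings.} Suppose that the parameters, including zero, take $A\ge2$ values, with $A$ bounded. A cube is described by at most $4\ell^3$ symbols. Choose
\begin{equation}
\ell=\left\lfloor\left(\frac{\log N}{12\log A}\right)^{1/3}\right\rfloor .
\end{equation}
There are at most $N^{1/3}$ possible cubes, each with at most $N^{1/12}$ spin configurations. Exhaustive search builds the table of all their groundstates in time $o(N)$. The table address of a block fits in one word and is computed in $O(\ell^3)$ steps. Copying the answer also takes $O(\ell^3)$ steps. The total time is $O(N)$, and the gap is at most $28/\ell$.

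\emph{Arbitrary couplings.} Let $w$ be the sum of the absolute values of the parameters in a block. If $w>0$, round each parameter toward zero to a multiple of $w/(4\ell^4)$. Every energy of the block changes by at most $w/\ell$. By Eq.~(\ref{eq:scale}), using the rounded blocks adds at most $30/\ell$ to the gap.

After rescaling, the parameters are integers from a common alphabet of size $8\ell^4+1$. A sufficiently small constant in $\ell=\Theta((\log N/\log\log N)^{1/3})$ keeps the table size below $N^{1/3}$, and the previous count applies. \qed

\section{Simulated annealing details}
\label{app:sa}

We build a gadget whose high-entropy phase lies above its groundstate by an energy of order $r^2$. We show that every cooling schedule enters this phase and then stays for a time exponential in $r^3$. Throughout, $r$ is a large even integer, $o(1)$ refers to $r\to\infty$, and all estimates are uniform over schedules and update orders. Set
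\begin{align}
\beta_*&=40\ln r,& k&=\lceil500\ln r\rceil,\nonumber\\
p&=\lceil5\log_2r\rceil,& m&=p(2k+1)+1 .
\end{align}

\subsection{The gadget}

For $x,y,j\in\{0,\dots,r-1\}$ with $x+y+j$ even, the vertical segment from $(x,y,jm)$ to $(x,y,(j+1)m)$ is a \emph{rod}. There are $V=r^3/2$ disjoint rods.

Each interior site $(x,y,z)$ of a rod has a \emph{partner} at $(x+(-1)^x,y,z)$, which lies on no rod. In each plane $z=jm$ with $0<j<r$, every bond joins the upper end of one rod to the lower end of another. We call these bonds \emph{contacts}. Each end has at most four contacts. The gadget has $S=r^3m\le r^4/5$ spins.

For a set $U$ of rods, let $\partial U$ be the contacts joining $U$ to the other rods. There is a constant $0<c_0\le1$ such that
\begin{equation}
|\partial U|\ge c_0|U|/r\quad\text{whenever }|U|\le V/2.
\label{eq:iso}
\end{equation}
To see this, group the indices $(x,y,j)$ into $2\times2\times2$ boxes. The four rods of a box form a cycle, and neighboring boxes share a contact. Route each pair of rods through the boxes, along the three axes in turn. Each contact carries $O(r^4)$ routes, so $|U|(V-|U|)\le O(r^4)|\partial U|$. This gives Eq.~(\ref{eq:iso}).

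We write spins as bits: $X_i$ on rods and $Y_i$ on the partner of site $i$. Define
\begin{equation}
\mathcal H=w+4v+u/10-\eta|U|,\qquad\eta=c_0/(10r).
\end{equation}
Here $w$ counts rod bonds with unequal bits, $v$ counts sites with $(X_i,Y_i)=(1,0)$, and $u$ counts contacts with unequal bits. From now on $U$ is the set of rods whose lower end is $1$. Up to an additive constant, $\mathcal H$ has the form of Eq.~(\ref{eq:H}), with boundedly many parameter values, all in $[-1,1]$.

The all-ones state has $\mathcal H=-\eta V$. Let $G$ be the set of states in which all rod bits are $0$. On $G$ the partners are free and $\mathcal H=0$. Let $\Omega$ be the set of states with $|U|\le V/2$.

A contact in $\partial U$ has unequal bits unless the rod supplying its upper end is nonconstant. Hence $u\ge|\partial U|-4w$, and Eq.~(\ref{eq:iso}) gives
\begin{equation}
0\le\tfrac35w+4v\le\mathcal H\le3S\quad\text{on }\Omega.
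\label{eq:well}
\end{equation}

\subsection{Entering the trap}

\begin{lemma}
\label{lem:enter}
Suppose that $\tau\ge0$ sweeps with $\beta<\beta_*$ are followed by $r$ sweeps with $\beta\ge\beta_*$. The resulting state is in $G$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Call these the hot and the cold sweeps. We trace a bit backward in time, as in the duality for biased voter models \cite{liggett}.

\emph{Realizing the updates.} Put $f(a)=1/(1+e^{-a})$. An interior site with $\nu$ rod neighbors equal to $1$ becomes $1$ with probability $f(\beta(2\nu-2))$ if its partner is $1$. If its partner is $0$, the probability is $f(\beta(2\nu-6))$.

The first rule is realized by a \emph{proposal}. With probability $1-\tanh\beta$ the proposal is a fresh fair coin. Otherwise it is the bit of a uniformly chosen rod neighbor.

The ratio of the second probability to the first increases with $\nu$ and equals $e^{-2\beta}$ at $\nu=2$. We realize the second rule by keeping a proposed $1$ only when an independent uniform $\theta\in[0,1]$ is below this ratio.

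A partner is updated exactly once between consecutive updates of its rod site. Attach a fair bit $\xi$ to that update, and let the partner take the value $\xi$ if the rod bit is $0$. If a rod site is first updated before its partner, let $\xi$ be the partner's initial value.

Call an interior update \emph{vetoed} if $\xi=0$ and $\theta>e^{-2\beta}$. Vetoes do not depend on the configuration, are independent between updates, and have probability $(1-e^{-2\beta})/2$. If an interior update produces $1$, then its proposal was $1$. If it was also vetoed, then the previous bit at that site was $1$ as well.

At an end of a rod, disagreeing with the rod neighbor costs at least $1-4/10-\eta\ge1/2$. We can therefore realize that update so that an independent event of probability $1-e^{-\beta/2}$ \emph{forces} it to copy the neighbor.

\emph{Lineages.} Divide the interior of each rod into $p$ cells of $2k+1$ sites. Fix a rod site at the final time. For each cell of its rod, define a lineage that starts at this site and targets the center of the cell. At each step it examines the latest earlier update of its current site and acts as follows.
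\begin{enumerate}
\item If there is no such update, it stops and records the initial bit.
\item At an interior update with a coin proposal, it stops and records the coin.
\item At any other interior update it moves to the proposed neighbor, except that it stays if the update is vetoed and the neighbor is farther from the target.
\item At an end, it moves to the neighbor if the update is cold and forced. Otherwise it stops without a record.
\end{enumerate}
If the final bit is $1$, every recorded bit is $1$.

Let $d$ be the distance of a lineage from its target. After $i$ steps, put $\Phi_i=(5/4)^d$, or $\Phi_i=0$ if it has stopped. Each step uses fresh randomness.

Consider an interior step with $d\ge1$. If $\beta\ge1$, the veto probability exceeds $0.4$, so the mean of $\Phi$ is multiplied by at most
\[
\tfrac12\cdot\tfrac45+\tfrac12\left(0.6\cdot\tfrac54+0.4\right)=0.975 .
\]
If $\beta<1$, the factor is at most $1.025\tanh1<0.975$. At an end it is at most $4/5$. When $d=0$, the next value is at most $5/4$. Thus $\mathbb E\Phi_{i+1}\le0.975\,\mathbb E\Phi_i+0.275$. Since $m=O(\log^2r)$,
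\begin{equation}
\mathbb E\Phi_i\le0.975^i(5/4)^m+11\le12\quad(i\ge r).
\label{eq:drift}
\end{equation}

Except with probability $rSe^{-\beta_*/2}\le r^{-15}$, no cold update uses a coin and all cold end updates are forced. The lineage then passes through the cold sweeps without stopping. This takes between $r$ and $rS$ steps, because each step goes back by at most one sweep.

Each hot step stops the lineage with probability at least $1-\tanh\beta_*\ge r^{-80}$. It therefore stops within $r^{82}$ steps in total, except with probability $e^{-r}$. By Eq.~(\ref{eq:drift}) and Markov's inequality, the probability that it is outside its cell at some step from $r$ to $r^{82}$ is at most $12r^{82}(4/5)^k\le12r^{-29}$. Altogether, it records a bit in its own cell except with probability $r^{-14}$.

The paths of the lineages are independent of the coin values and of the initial rod bits. Lineages that stop in different cells record different fair bits. The chosen final bit is therefore $1$ with probability at most $2^{-p}+pr^{-14}$. A union bound over at most $r^4$ sites proves the lemma.
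\end{proof}

\subsection{Remaining in the trap}

\begin{lemma}
\label{lem:stay}
Start anywhere in $G$ and run at most $e^{V/2}$ sweeps of a cooling schedule with $\beta\ge\beta_*$. With probability $1-o(1)$ the state never leaves $\Omega$.
\end{lemma}

\begin{proof}
Let $\omega_\beta=e^{-\beta\mathcal H}/|G|$. This measure is preserved by each update at $\beta$, and on $G$ it is the uniform distribution.

By Eq.~(\ref{eq:well}), its weight on $\Omega$ is bounded by a product over rods. After averaging over partners, a rod of zeros contributes $1$. All other states of a rod together contribute at most
\[
\left(\frac{1+e^{-4\beta}}2\right)^{m-1}+2\left[(1+e^{-3\beta/5})^m-1\right]\le\rho,
\]
where $\rho=r^{-20}$. The first term is the rod of ones, and the second counts nonconstant rods. Therefore
\begin{align}
\omega_\beta(\Omega\setminus G)&\le(1+\rho)^V-1\le r^{-17},\label{eq:w1}\\
\omega_\beta(|U|=V/2)&\le2^V\rho^{V/2}(1+\rho)^V\le e^{-V}.\label{eq:w2}
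\end{align}
An update changes $|U|$ by at most one. It suffices to stop the run when $|U|=V/2$ and to bound the probability of stopping.

Divide $[\beta_*,r^4]$ into at most $r^8$ intervals of length at most $1/(3S)$. Call the sweeps belonging to one interval a stage, and suppose that a stage begins in $G$.

While the state is in $G$, an update flips a rod bit with probability at most $e^{-\beta/2}$, and each partner receives a fair bit. After the first sweep, the law is thus within total variation distance $Se^{-\beta_*/2}\le r^{-16}$ of the uniform law on $G$. We replace it by that law and count this error.

The measure of runs not yet stopped is now at most $\omega_\beta$ pointwise. Updates preserve any bound of the form $C\omega_\beta$. By Eq.~(\ref{eq:well}), increasing $\beta$ by $\Delta$ increases $C$ by a factor at most $e^{3S\Delta}$. So $C\le e$ throughout the stage.

By Eq.~(\ref{eq:w2}), each update stops the run with probability at most $e^{1-V}$. By Eq.~(\ref{eq:w1}), the stage ends in $\Omega\setminus G$ with probability at most $e\,r^{-17}$. Otherwise the next stage again begins in $G$. The total error over all stages is at most
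\[
r^8(r^{-16}+e\,r^{-17})+Se^{V/2}e^{1-V}=o(1).
\]
Once $\beta>r^4$, the probability that any rod bit flips from $G$ is at most $Se^{V/2}e^{-r^4/2}=o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sa}}

Consider one gadget after $t\le e^{V/2}$ sweeps. If at least $r$ of them were cold, Lemmas~\ref{lem:enter} and \ref{lem:stay} and Eq.~(\ref{eq:well}) give $\mathcal H\ge0$ with probability $1-o(1)$. If fewer were cold, append sweeps at $\beta=\infty$ until there are $r$. These never raise the energy, so Lemma~\ref{lem:enter} gives the same conclusion. For large $r$ the probability is at least $0.99$.

For $L>rm$, fill the lattice with $B\ge N/(16r^3m)$ disjoint gadgets, and set all other parameters to zero. The gadgets evolve independently. Except with probability $2^B(0.01)^{B/2}\le e^{-B}$, at least half have $\mathcal H\ge0$. Each of these is at least $\eta V$ above its groundstate. Since $|E_{gs}|\le4N$, the gap is then at least
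\[
\frac{B\eta V}{8N}\ge\frac{c_1}{rm},\qquad c_1=\frac{c_0}{2560}.
\]
Choose the largest even $r$ with $c_1/(rm)>\varepsilon$. Then $r=\Theta(\varepsilon^{-1}/\log^2(1/\varepsilon))$, and $L\ge1/\varepsilon$ implies $L>rm$. For small $\varepsilon$ we have $B\ge\varepsilon^3N$, and $e^{V/2}\ge T(\varepsilon)$ for a suitable $c$. \qed

\section{Quantum speedup details}
\label{app:quantum}

We use the quasilinear PCP theorem \cite{dinur,bss} in the following form. A Boolean circuit $F$ of size $s$ can be converted in polynomial time into a 3-CNF formula with $M$ clauses, where $s\le M\le s(\log s)^{O(1)}$. A satisfying input of $F$ yields a satisfying assignment in polynomial time. If $F$ is unsatisfiable, every assignment violates at least $\delta_0M$ clauses, for an absolute constant $\delta_0>0$.

\subsection{Embedding a circuit in a cube}

\begin{lemma}
\label{lem:embed}
There is a constant $c_2>0$ with the following property. From $F$ one can compute in polynomial time a number $E_*$ and a zero-field instance with couplings in $\{0,\pm1\}$, on a cube of side $R\le\sqrt s(\log s)^{O(1)}$, such that:

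(i) $F$ can be read from the couplings;

(ii) if $F$ is satisfiable, the groundstate energy is $E_*$, and any satisfying input yields a groundstate in polynomial time;

(iii) otherwise, the groundstate energy is at least $E_*+c_2R^2$.
\end{lemma}

\begin{proof}
\emph{From clauses to a signed graph.} Represent variables by spins, with an extra spin $z$ whose value means ``false.'' A clause $a_1\vee a_2\vee a_3$ holds exactly when there is a spin $y$ such that neither $(a_1,a_2,y)$ nor $(-y,a_3,z)$ is constant.

Give each of these $2M$ triples three fresh spins and an antiferromagnetic triangle, absorbing negations into the signs of its edges. A triangle has one violated edge if its triple is nonconstant, and three otherwise.

As in Ref.~\cite{py}, join the copies of each variable, including $z$ and each $y$, by a ferromagnetic expander of bounded degree. By repeating edges, we arrange that any set of $a$ copies, at most half of the total, has at least $2a$ outgoing edges. Resetting $a$ minority copies to the majority value then repairs at least $2a$ edges and changes at most $2a$ triangle edges. So some optimal assignment has consistent copies.

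We obtain a signed multigraph with $6M$ vertices and constant maximum degree $D$. Its minimum number of violated edges is $2M$ if $F$ is satisfiable, and at least $2M+2\delta_0M$ otherwise.

\emph{From the graph to the lattice.} We route edges in the manner of Kolmogorov and Barzdin \cite{kb}. Take terminals $(2i,2j,0)$ for $0\le i,j<q$, where $q=\Theta(\sqrt M)$ is a multiple of $D$ and $q^2\ge6MD$. Give each vertex $D$ consecutive terminals in one row. Join them by a vertical ferromagnetic rectangle that has $D$ rows and has these terminals in its top row.

Give each edge its own terminal at each endpoint, say $(2i,2j,0)$ and $(2i',2j',0)$. Greedily assign a color $g\in\{1,\dots,2q\}$ to each edge, so that edges of the same color have different $j$ and different $i'$. Route the edge in straight segments through
\begin{align*}
&(2i,2j,0),\ (2i,2j,2g),\ (2i,2j+1,2g),\\
&(2i'+1,2j+1,2g),\ (2i'+1,2j+1,2g+1),\\
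&(2i'+1,2j',2g+1),\ (2i',2j',2g+1),\ (2i',2j',0).
\end{align*}
Sites with both horizontal coordinates even lie above the path's own terminals. The other sites lie on one line determined by $(g,j)$ or on one determined by $(g,i')$. The paths are therefore vertex-disjoint. One bond of each path carries the sign of the edge, and the others are ferromagnetic. All unused bonds are zero.

Any assignment on the graph extends to the lattice with the same number of violated bonds. Conversely, take a lattice configuration and give each vertex the majority value of its terminals.

If $a\ge1$ terminals are in the minority, the rectangle has at least $a$ violated bonds. Indeed, if there is a constant terminal column of each sign, all $D$ rows contain a violation. Otherwise, for one sign, all terminal columns with that sign on top are nonconstant, and there are at least $a$ of them.

Each violated edge of the graph has either a minority terminal or a violated bond on its path. Hence the lattice and the graph have the same minimum number of violations.

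Finally, store the $O(s\log s)$-bit description of $F$ in the signs of a separate path, whose bonds can always be satisfied. Everything fits in a cube of side $R=\Theta(\sqrt M)$. Let $E_*$ be $4M$ minus the number of nonzero bonds. Each violation costs energy $2$, which gives (ii) and (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quantum}}

For $L\ge R$, let $H_F$ consist of $B=\lfloor L/R\rfloor^3\ge N/(8R^3)$ uncoupled copies of the cube. It can be written down in time $O(N)+\mathrm{poly}(s)$.

Suppose that $F$ is satisfiable and $\varepsilon<c_2/(24R)$. Since $|E_{gs}|\le3N$, any configuration with gap at most $\varepsilon$ has energy below $B(E_*+c_2R^2)$. If $F$ is unsatisfiable, no such configuration exists.

An algorithm that reaches this gap in time $t(N)$ on the satisfiable instances therefore decides satisfiability in time $O(N+t(N))+\mathrm{poly}(s)$. We run it for that long and check the energy of its output.

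(a) Set $n=\lfloor2\log_2N-\sqrt{\log_2N}\rfloor$. Every large $n$ arises from some $L$, and $N=2^{n/2+o(n)}$. The first family consists of the $H_F$ with $F$ a satisfiable CNF formula on $n$ variables having at most $n\log n$ literal occurrences. Here $R\le(\log N)^{1/2}(\log\log N)^{O(1)}$, so the stated gap is below $c_2/(24R)$ for a suitable $b$.

A quantum computer reads $F$ and finds a satisfying input by Grover search \cite{bbht}, in time $2^{n/2}\mathrm{poly}(n)=O(N)$. It computes a groundstate of one cube and writes it into every copy.

Classical time $O(N^{2-\delta})$, with $0<\delta<1$, would decide all such formulas in time $2^{(1-\delta/2+o(1))n}$. For each $k$, the sparsification lemma \cite{ipz} reduces $k$-SAT, in time $2^{\delta n/4}\mathrm{poly}(n)$, to a disjunction of at most $2^{\delta n/4}$ formulas with $O(n)$ literal occurrences each. We would solve $k$-SAT in time $2^{(1-\delta/4+o(1))n}$ for every $k$, contradicting SETH.

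(b) Set $n=\lfloor\log N\log\log N\rfloor$. Again every large $n$ arises, and now $N=2^{o(n)}$. Fix an elliptic curve over an $n$-bit prime field, two points $P$ and $Q$, and an $O(n)$-bit bound $a$. Let $F$ test whether its input $x$ satisfies $0\le x<a$ and $xP=Q$, with these data stored at fixed positions.

The test needs $O(n)$ group operations. With projective coordinates and fast multiplication, $s\le n^2(\log n)^{O(1)}$, and so $R\le\log N(\log\log N)^{O(1)}$. The second family consists of the satisfiable instances $H_F$.

Shor's algorithm \cite{shor,proos} finds the least valid $x$ in time $\mathrm{poly}(n)$, and thus gives a groundstate in time $O(N)$. A classical algorithm with time polynomial in $N$ would decide each $F$ in time $2^{o(n)}$. Repetition and binary search on $a$ would then compute discrete logarithms in time $2^{o(n)}$, contrary to the assumption. \qed

\begin{thebibliography}{99}
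\bibitem{abbas} A. Abbas \emph{et al.}, Nat. Rev. Phys. \textbf{6}, 718 (2024).
\bibitem{barahona} F. Barahona, J. Phys. A \textbf{15}, 3241 (1982).
\bibitem{ronnow} T. F. R{\o}nnow \emph{et al.}, Science \textbf{345}, 420 (2014).
\bibitem{bauza} H. Munoz-Bauza and D. A. Lidar, Phys. Rev. Lett. \textbf{134}, 160601 (2025).
\bibitem{pawlowski} J. Paw{\l}owski \emph{et al.}, arXiv:2505.22514.
\bibitem{gangat} A. A. Gangat, Linear-time classical approximate optimization of cubic-lattice classical spin glasses, arXiv:2501.17267.
\bibitem{hamze} F. Hamze \emph{et al.}, Phys. Rev. E \textbf{97}, 043303 (2018).
\bibitem{bbt} N. Bansal, S. Bravyi, and B. M. Terhal, Quantum Inf. Comput. \textbf{9}, 701 (2009); arXiv:0705.1115.
\bibitem{lt} R. J. Lipton and R. E. Tarjan, SIAM J. Comput. \textbf{9}, 615 (1980).
\bibitem{baker} B. S. Baker, J. ACM \textbf{41}, 153 (1994).
\bibitem{pirnay} N. Pirnay \emph{et al.}, Sci. Adv. \textbf{10}, eadj5170 (2024).
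\bibitem{szegedy} M. Szegedy, arXiv:2212.12572.
\bibitem{jordan} S. P. Jordan \emph{et al.}, Nature \textbf{646}, 831 (2025).
\bibitem{kramer} M. J. Kramer, E. Gil-Fuster, B. D. M. Jones, J. Eisert, and F. J. Schreiber, arXiv:2610.02145.
\bibitem{russians} V. L. Arlazarov, E. A. Dinic, M. A. Kronrod, and I. A. Farad\v{z}ev, Soviet Math. Dokl. \textbf{11}, 1209 (1970).
\bibitem{anand} K. Anand, W. Feng, G. Freifeld, H. Guo, and J. Wang, arXiv:2306.14867.
\bibitem{bellitti} M. Bellitti, F. Ricci-Tersenghi, and A. Scardicchio, arXiv:2102.00182.
\bibitem{sasaki} G. H. Sasaki and B. Hajek, J. ACM \textbf{35}, 387 (1988).
\bibitem{chen} Z. Chen, D. Mikulincer, D. Reichman, and A. S. Wein, arXiv:2312.13554.
\bibitem{ip} R. Impagliazzo and R. Paturi, J. Comput. Syst. Sci. \textbf{62}, 367 (2001).
\bibitem{marx} D. Marx, On the optimality of planar and geometric approximation schemes, in \emph{Proc. FOCS} (2007).
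\bibitem{liggett} T. M. Liggett, \emph{Interacting Particle Systems} (Springer, 1985).
\bibitem{dinur} I. Dinur, J. ACM \textbf{54}, 12 (2007).
\bibitem{bss} E. Ben-Sasson and M. Sudan, SIAM J. Comput. \textbf{38}, 551 (2008).
\bibitem{py} C. H. Papadimitriou and M. Yannakakis, J. Comput. Syst. Sci. \textbf{43}, 425 (1991).
\bibitem{kb} A. N. Kolmogorov and Ya. M. Barzdin, Probl. Kibern. \textbf{19}, 261 (1967).
\bibitem{bbht} M. Boyer, G. Brassard, P. H{\o}yer, and A. Tapp, Fortschr. Phys. \textbf{46}, 493 (1998).
\bibitem{ipz} R. Impagliazzo, R. Paturi, and F. Zane, J. Comput. Syst. Sci. \textbf{63}, 512 (2001).
\bibitem{shor} P. W. Shor, SIAM J. Comput. \textbf{26}, 1484 (1997).
\bibitem{proos} J. Proos and C. Zalka, Quantum Inf. Comput. \textbf{3}, 317 (2003).
\end{thebibliography}

\end{document}
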